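\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Setting}{Setting}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Convex functions and vanishing rate of escape]
{Convex functions and vanishing rate of escape on $\CAT$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $\Gamma$ act isometrically, with no fixed point at
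infinity, on a complete $\CAT$ space that is proper or has finite
telescopic dimension. H.~Izeki proved that $\Gamma$ preserves a flat
subspace if some symmetric, nondegenerate random walk with finite second
moment has vanishing rate of escape. We give a short proof that treats
both classes of spaces together and needs neither harmonic maps nor
ultralimits. Its main step is a Liouville theorem for convex functions,
obtained from the quadrilateral inequality. One further argument removes
the symmetry assumption and replaces the second moment by the first.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let a countable group $\Gamma$ act by isometries on a complete $\CAT$
space $Y=(Y,d)$, and fix $o\in Y$. A probability measure $\mu$ on
$\Gamma$ drives a random walk on the orbit of $o$, whose position after
$n$ steps is $\gamma o$ with $\gamma$ distributed according to the
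convolution power $\mu^n$. The linear speed of this walk,
\[
 l=\lim_{n\to\infty}\frac1n\int_\Gamma d(o,\gamma o)\,d\mu^n(\gamma),
\]
is its {\it rate of escape}. It does not depend on $o$. By a theorem of
A.~Karlsson and G.~Margulis \cite{KM}, a walk with finite first moment
and $l>0$ converges almost surely to a point of the boundary at infinity
$\partial Y$. The actions with $l=0$ were described by H.~Izeki, and our
purpose is to give a simple proof of his result.

\begin{Main}[Izeki {\cite[Theorem A]{Iz}}]
\label{thm:A}
Suppose that a countable group $\Gamma$ acts by isometries on a complete
$\CAT$ space $Y$, proper or of finite telescopic dimension, and has no
fixed point in $\partial Y$. Let $\mu$ be a symmetric, nondegenerate
probability measure on $\Gamma$ with finite second moment for this
action. If $l=0$, then $\Gamma$ preserves a convex subset of $Y$
isometric to $\R^n$ for some $n\geq0$.
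\end{Main}

Here $\mu$ is {\it symmetric} if $\mu(\gamma)=\mu(\gamma^{-1})$ for all
$\gamma$. It is {\it nondegenerate} if $\supp\mu$ generates $\Gamma$ as a
semigroup, which for symmetric $\mu$ is the same as generating it as a
group. The {\it $k$th moment} is $\int d(o,\gamma o)^k\,d\mu(\gamma)$.
Finite {\it telescopic dimension} means that the geometric dimensions of
the asymptotic cones of $Y$ are bounded. We use it only through two
general theorems of P.-E.~Caprace and A.~Lytchak \cite{CL} about subsets
of $Y$, stated in Theorem~\ref{thm:CL}. The proof in \cite{Iz} relies on
these facts as well.

Theorem~\ref{thm:A} underlies the fixed-point theorems of Izeki and
Karlsson \cite{IK}, of J.~Hou, Izeki, R.~Ji, Karlsson and Y.~Wu
\cite{HIJKW}, and of J.~Schillewaert \cite{Sc}. The only earlier proof we
know is the original one, an auxiliary estimate of which was shortened in
\cite[Appendix]{IK}. It changes $\mu$ to a measure of full support, takes
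an equivariant harmonic map, and finds flat half-strips from an equality
case in the tangent cones. For nonproper $Y$ it also needs a compactness
theorem \cite[\S 7]{Iz}, proved by a long construction of Euclidean
simplices in iterated ultralimits. None of these steps is needed below.

Our argument runs as follows. One reduces to a minimal action on a space
with no Euclidean factor, and must show that this space is a point. The
main observation (Proposition~\ref{prop:liouville}) is that a convex
Lipschitz function $u$ with $\int u(\gamma p)\,d\mu(\gamma)\leq u(p)$ for
all $p$ is constant. The reason is that passing from $o$ to the minimizer
of $tu+d(o,\cdot)^2$ does not increase the mean square displacement. When
$l=0$, this applies to the average of horofunctions with respect to a
stationary measure, so almost every horofunction is affine. A second
application shows that almost every horofunction has constant slope.
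Unless the space is a point, this slope is not zero, and the lines of
steepest ascent split off a Euclidean factor.

Several ideas here are borrowed. The scheme of averaging Busemann
functions to show that they are affine is that of S.~Adams and
W.~Ballmann \cite{AB} for amenable groups, extended to finite telescopic
dimension in \cite{CL}. Those authors have an invariant measure, and
Proposition~\ref{prop:liouville} is what allows us to do with a
stationary one. The passage from an affine function to a splitting,
through the concavity of its slope, is modelled on
\cite[Proposition 4.8]{CL} and on work of Lytchak and V.~Schroeder
\cite{LS}, though we do not use their results. The link between
stationary measures and the rate of escape goes back to H.~Furstenberg
\cite{Fu} and, for horofunctions, to Karlsson and F.~Ledrappier
\cite{KL}. The minimizer above is the resolvent of J.~Jost \cite{Jo} and
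U.~Mayer \cite{Ma}, and our estimate is an averaged form of the usual
proof that resolvents do not expand distances. Finally, as in \cite{Iz},
we split off the Hilbert factor and use Jung's inequality to exclude
infinite-dimensional behavior.

Symmetry and the second moment enter only in
Proposition~\ref{prop:liouville}. Strengthening that proposition gives
the following statement, which we have not seen in the literature.

\begin{Main}
\label{thm:B}
Theorem~\ref{thm:A} holds for every nondegenerate probability measure
$\mu$ with finite first moment, whether symmetric or not.
\end{Main}

We collect the background in \S\ref{sec:prelim}. The random walk is
treated in \S\ref{sec:escape}, and two geometric lemmas are proved in
\S\ref{sec:geometry}. Theorem~\ref{thm:A} follows in \S\ref{sec:proofA}.
The additional argument for Theorem~\ref{thm:B} is kept apart in
\S\ref{sec:proofB}.

\section{Convex subsets of $\CAT$ spaces}
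\label{sec:prelim}

Let $Y$ be a complete $\CAT$ space, and write $B(p,r)$ for closed balls.
If $p_s$ is the point of the segment $[p_0,p_1]$ at distance
$s\,d(p_0,p_1)$ from $p_0$, the $\CAT$ inequality says that, for all
$q\in Y$,
\begin{equation}
\label{eq:cat}
 d(q,p_s)^2\leq(1-s)\,d(q,p_0)^2+s\,d(q,p_1)^2-s(1-s)\,d(p_0,p_1)^2 .
\end{equation}
It implies Reshetnyak's quadrilateral inequality: for any points
$q_1,\dots,q_4$, with $d_{ij}=d(q_i,q_j)$,
\begin{equation}
\label{eq:quad}
 d_{13}^2+d_{24}^2\leq d_{23}^2+d_{14}^2+2\,d_{12}\,d_{34}.
\end{equation}
Indeed, let $m$ be the point with parameter $s\in(0,1)$ on $[q_1,q_3]$.
The triangle inequality gives
$s(1-s)d_{24}^2\leq(1-s)d(q_2,m)^2+s\,d(q_4,m)^2$. Estimating the right
side by \eqref{eq:cat} yields \eqref{eq:quad} with
$\frac{1-s}{s}d_{12}^2+\frac{s}{1-s}d_{34}^2$ as its last term, and one
takes the infimum over $s$.

A function on $Y$ is {\it convex} or {\it affine} if it is so along every
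geodesic. We use the following textbook facts.
\begin{itemize}
\item[(a)] The distance between two linearly parametrized geodesics is a
 convex function of the parameter. The nearest point projection onto a
 nonempty closed convex set is well defined and $1$-Lipschitz
 \cite[II.2.2, II.2.4]{BH}.
\item[(b)] If $Y$ is a union of mutually parallel geodesic lines, then
 $Y$ is isometric to a product $\R\times Y'$ \cite[II.2.14]{BH}.
\item[(c)] There is a splitting $Y=H\times Z$, where $H$ is a Hilbert
 space and $Z$ is not of the form $\R\times Z'$. Every isometry of $Y$ is
 the product of an isometry of $H$ and one of $Z$ \cite[II.6.15]{BH}.
\end{itemize}

A {\it chain} is a family of sets totally ordered by inclusion. For a
bounded set $S\subset Y$, let $\rad S$ be the infimum of the radii of the
balls of $Y$ containing $S$.

\begin{Theorem}[Caprace--Lytchak {\cite[Theorems 1.1 and 1.3]{CL}}]
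\label{thm:CL}
Let $Y$ be a complete $\CAT$ space of finite telescopic dimension.

$(1)$ If $\{C_i\}$ is a chain of nonempty closed convex subsets, then
$\bigcap_iC_i\neq\emptyset$ or $\bigcap_i\partial C_i\neq\emptyset$.

$(2)$ {\rm (Jung's inequality)} There are $0<\kappa<1/\sqrt2$ and $D>0$
such that $\rad S\leq\kappa\diam S$ for every bounded $S\subset Y$ with
$\diam S>D$.
\end{Theorem}

Part (1) also holds for proper $Y$, because the sets
$C_i\cup\partial C_i$ are then compact. Since a ball has empty boundary
at infinity, (1) shows in both cases that a continuous convex function
attains its infimum on every closed ball.

An isometric action is {\it minimal} if the whole space is the only
nonempty invariant closed convex set. Part (2) of the next lemma is well
known (see \cite[Proposition 1.8]{CL}).

\begin{Lemma}
\label{lem:chain}
Let $Y$ be proper or of finite telescopic dimension, and let $\Gamma$ act
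isometrically on $Y$ with no fixed point in $\partial Y$.

$(1)$ Let $A$ be a closed convex set on which $p\mapsto d(p,\gamma p)$ is
bounded for each $\gamma\in\Gamma$. If all members of a chain of closed
convex sets meet $A$, then they have a common point.

$(2)$ $\Gamma$ acts minimally on some nonempty invariant closed convex
set.
\end{Lemma}

\begin{proof}
(1) A ray in $A$ would be asymptotic to each of its translates, so its
endpoint would be fixed. Hence $\partial A=\emptyset$. Now apply
Theorem~\ref{thm:CL}\,(1) to the intersections of $A$ with the members of
the chain.

(2) Fix $o\in Y$ and put
$A=\{p\mid d(p,\gamma p)\leq d(o,\gamma o)\text{ for all }\gamma\}$,
which is closed and convex. The projection onto a nonempty invariant
closed convex set is equivariant and $1$-Lipschitz, so it sends $o$ into
$A$. Thus every such set meets $A$, and by (1) Zorn's lemma applies.
\end{proof}

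\section{The rate of escape and convex functions}
\label{sec:escape}

The following assumptions are in force in this section and the next.

\begin{Setting}
The complete $\CAT$ space $Y$ is proper or of finite telescopic
dimension, and $o\in Y$. The countable group $\Gamma$ acts on $Y$
isometrically and minimally, with no fixed point in $\partial Y$. The
measure $\mu$ is symmetric and nondegenerate, and has finite second
moment.
\end{Setting}

\begin{Proposition}
\label{prop:liouville}
Let $u\colon Y\to\R$ be a convex Lipschitz function such that
\begin{equation}
\label{eq:super}
 \int_\Gamma u(\gamma p)\,d\mu(\gamma)\leq u(p)
 \qquad\text{for all }p\in Y.
\end{equation}
Then $u$ is constant.
\end{Proposition}

\begin{proof}
It is enough to show that $u$ attains its infimum. For then the set $M$
of minimizers is nonempty, closed and convex, and \eqref{eq:super} gives
$\gamma M\subset M$ for $\gamma\in\supp\mu$, hence for all
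$\gamma\in\Gamma$. So $M=Y$ by minimality.

For $t>0$ put $\Phi=tu+d(o,\cdot)^2$. This function is continuous and
bounded below, and by \eqref{eq:cat} it satisfies
\[
 \Phi(p_s)\leq(1-s)\Phi(p_0)+s\Phi(p_1)-s(1-s)\,d(p_0,p_1)^2
\]
on every segment. Taking $s=1/2$, we see that minimizing sequences are
Cauchy, so $\Phi$ has a minimizer $x=x_t$. Taking $p_0=x$, $p_1=q$ and
letting $s\to0$, we get $\Phi(q)\geq\Phi(x)+d(x,q)^2$ for all $q$. For
$q=\gamma x$ this reads
\begin{equation}
\label{eq:resolvent}
 d(x,\gamma x)^2+d(o,x)^2-d(o,\gamma x)^2
 \leq t\bigl(u(\gamma x)-u(x)\bigr).
\end{equation}
Let $E(p)=\int d(p,\gamma p)^2\,d\mu(\gamma)$, which is finite.
Integrating \eqref{eq:resolvent} and using \eqref{eq:super}, we obtain
\[
 E(x)+d(o,x)^2\leq\int_\Gamma d(o,\gamma x)^2\,d\mu(\gamma).
\]
Next apply \eqref{eq:quad} to $(o,x,\gamma x,\gamma o)$ and integrate.
The two diagonals have lengths $d(o,\gamma x)$ and $d(o,\gamma^{-1}x)$,
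so the symmetry of $\mu$ gives
\[
 2\int_\Gamma d(o,\gamma x)^2\,d\mu(\gamma)\leq E(x)+E(o)+2\,d(o,x)^2 .
\]
Comparing the last two inequalities, we find that $E(x_t)\leq E(o)$ for
every $t>0$.

The set $A=\{p\mid E(p)\leq E(o)\}$ is convex by (a) and closed by
Fatou's lemma. On $A$ we have $d(p,\gamma p)^2\leq E(o)/\mu(\gamma)$ for
$\gamma\in\supp\mu$. By the triangle inequality, $d(p,\gamma p)$ is
therefore bounded on $A$ for each $\gamma\in\Gamma$. Moreover,
$u(x_t)\leq u(q)+d(o,q)^2/t$ for all $q$, so $u(x_t)\to\inf u$ as
$t\to\infty$. Hence $A$ meets each of the sets $\{u\leq c\}$ with
$c>\inf u$. By Lemma~\ref{lem:chain}\,(1) these sets have a common point,
and this point minimizes $u$.
\end{proof}

We apply the proposition to averages of horofunctions. Note first that
$Y$ is separable. Indeed, repeatedly adding midpoints to $\Gamma o$
produces a countable set whose closure is convex and invariant. For
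$x\in Y$ put
\[
 h_x(p)=d(x,p)-d(x,o),
\]
and let $K$ be the closure of $\{h_x\mid x\in Y\}$ in the topology of
pointwise convergence. Its elements, which we call {\it horofunctions},
are convex, $1$-Lipschitz, and zero at $o$. Thus $K$ is compact and, as
$Y$ is separable, metrizable. The formula
\[
 (h\cdot\gamma)(p)=h(\gamma p)-h(\gamma o)
\]
defines a right action of $\Gamma$ on $K$ by homeomorphisms, since
$h_x\cdot\gamma=h_{\gamma^{-1}x}$. By the Markov--Kakutani theorem there
is a {\it stationary} probability measure $\nu$ on $K$, that is, one with
\begin{equation}
\label{eq:stationary}
 \int_\Gamma\int_K\varphi(h\cdot\gamma)\,d\nu(h)\,d\mu(\gamma)
 =\int_K\varphi(h)\,d\nu(h)
\end{equation}
for all bounded Borel functions $\varphi$. We measure the slope of a
Lipschitz function $h$ by
\[
 \sigma_h(p)=\sup_{q\in B(p,1)}\bigl(h(q)-h(p)\bigr).
\]

\begin{Proposition}
\label{prop:affine}
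If $l=0$, then for $\nu$-almost every $h\in K$ the function $h$ is affine
and the functions $\sigma_h$ and $\sigma_{-h}$ are constant.
\end{Proposition}

\begin{proof}
We use the following remark twice.
\begin{itemize}
\item[$(*)$] If an average $\int v_h\,d\nu(h)$ of continuous convex
 functions $v_h$ on $Y$ is constant, then almost every $v_h$ is affine.
\end{itemize}
To see this, let $m$ be the midpoint of $[p,q]$. The quantity
$v_h(p)+v_h(q)-2v_h(m)$ is nonnegative and has integral zero. So for
almost every $h$ it vanishes for all $p,q$ in a countable dense set, and
by continuity for all $p,q$.

First let $u(p)=\int_Kh(p)\,d\nu(h)$ and
$a=\int u(\gamma o)\,d\mu(\gamma)$. The function $u$ is convex and
$1$-Lipschitz, and $u(o)=0$. By \eqref{eq:stationary} with
$\varphi(h)=h(p)$,
\[
 \int_\Gamma u(\gamma p)\,d\mu(\gamma)=u(p)+a
 \qquad\text{for all }p\in Y.
\]
By induction $\int u(\gamma o)\,d\mu^n(\gamma)=na$. Since
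$|u(\gamma o)|\leq d(o,\gamma o)$, it follows that $|a|\leq l=0$. Hence
$u$ is constant by Proposition~\ref{prop:liouville}. By $(*)$, the closed
invariant set $K_0\subset K$ of affine horofunctions has full measure.

For $h\in K_0$ put $w_h=1-\sigma_h$, a function with values in $[0,1]$.
It is $2$-Lipschitz, because each point of $B(p,1)$ lies within $d(p,p')$
of $B(p',1)$. It is also convex. Indeed, if $q_0\in B(p_0,1)$ and
$q_1\in B(p_1,1)$, then $q_s\in B(p_s,1)$ by (a), and as $h$ is affine,
\[
 \sigma_h(p_s)\geq h(q_s)-h(p_s)
 =(1-s)\bigl(h(q_0)-h(p_0)\bigr)+s\bigl(h(q_1)-h(p_1)\bigr).
\]
Taking the supremum over $q_0$ and $q_1$ shows that $\sigma_h$ is
concave. Finally, $h\mapsto w_h(p)$ is semicontinuous, hence Borel, and
$w_{h\cdot\gamma}(p)=w_h(\gamma p)$.

Consequently $p\mapsto\int_{K_0}w_h(p)^2\,d\nu(h)$ is convex and
Lipschitz, and by \eqref{eq:stationary} it satisfies \eqref{eq:super}
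with equality. By Proposition~\ref{prop:liouville} and $(*)$, the
function $w_h^2$ is affine for almost every $h$. For such $h$, and any
segment $[p,q]$ with midpoint $m$,
\[
 \frac{w_h(p)^2+w_h(q)^2}{2}=w_h(m)^2
 \leq\Bigl(\frac{w_h(p)+w_h(q)}{2}\Bigr)^2 ,
\]
which forces $w_h(p)=w_h(q)$. So $\sigma_h$ is constant. The same
argument with $w_h=1-\sigma_{-h}$ deals with $\sigma_{-h}$.
\end{proof}

\section{Two consequences of the $\CAT$ inequality}
\label{sec:geometry}

We now show that the function found in Proposition~\ref{prop:affine} is
not constant, and that it splits the space. The random walk plays no part
here.

\begin{Lemma}
\label{lem:nonconstant}
If $K$ contains a constant function, then $Y$ is a point.
\end{Lemma}

\begin{proof}
Choose $x_n\in Y$ such that $h_{x_n}\to0$ pointwise and $r_n=d(o,x_n)$
tends to some $r\in[0,\infty]$. If $r<\infty$, then $d(x_n,p)\to r$ for
every $p$. In the limit, \eqref{eq:cat} with $q=x_n$ and $s=1/2$ gives
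$r^2\leq r^2-d(p_0,p_1)^2/4$ for all $p_0,p_1$, so $Y$ is a point.

It remains to exclude $r=\infty$. Fix $R>0$ and, for large $n$, let $y_n$
be the point of $[o,x_n]$ at distance $R$ from $o$. For every $p\in Y$,
the triangle inequality and \eqref{eq:cat} with $s=R/r_n$ give
\begin{gather*}
 d(p,y_n)\geq d(p,x_n)-(r_n-R)=R+h_{x_n}(p),\\
 d(p,y_n)^2\leq d(o,p)^2+R^2+\frac{R}{r_n}\bigl(d(p,x_n)^2-r_n^2\bigr).
\end{gather*}
The last term equals $R\,h_{x_n}(p)\bigl(2+h_{x_n}(p)/r_n\bigr)$ and
tends to $0$. Therefore
\[
 \liminf_n d(p,y_n)\geq R,\qquad
 \limsup_n d(p,y_n)^2\leq d(o,p)^2+R^2 .
\]
By the first inequality, the bounded sequence $(y_n)$ has no convergent
subsequence, so $Y$ is not proper. Thus we have $\kappa$ and $D$ as in
Theorem~\ref{thm:CL}\,(2). Take $R>D$ and $\sqrt2R<R'<R/\kappa$. The
second inequality gives $\limsup_nd(y_m,y_n)\leq\sqrt2R$ for each $m$, so
we can inductively extract a subsequence whose set of values $S$ has
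diameter at most $R'$. The first inequality gives
$\diam S\geq\rad S\geq R>D$. Hence $R\leq\rad S\leq\kappa R'<R$, which is
absurd.
\end{proof}

\begin{Lemma}
\label{lem:split}
Let $h$ be a nonconstant affine Lipschitz function on $Y$. If $\sigma_h$
and $\sigma_{-h}$ are constant, then $Y$ is isometric to a product
$\R\times Y'$.
\end{Lemma}

\begin{proof}
Both constants equal $\sup\{|h(p)-h(q)|\mid d(p,q)\leq1\}$, which is
positive. After multiplying $h$ by a positive number, we may assume that
they equal $1$. Since $h$ is affine, its slope on a segment of length at
least $1$ can be read off from a subsegment of length $1$. Hence
\begin{equation}
\label{eq:lip}
 |h(p)-h(q)|\leq\max\{1,d(p,q)\}\qquad\text{for all }p,q\in Y.
\end{equation}

The convex functions $h$ and $-h$ attain their infima on closed balls.
So, given $p\in Y$, we can successively choose points $p_n$, $n\in\Z$,
with $p_0=p$, $d(p_n,p_{n+1})\leq1$ and $h(p_n)=h(p)+n$. By
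\eqref{eq:lip}, $d(p_{-n},p_n)=2n$ for $n\geq1$. The segments
$[p_n,p_{n+1}]$ therefore form a geodesic line $c_p$, with $c_p(0)=p$ and
$h(c_p(t))=h(p)+t$.

Let $p,q\in Y$, and let $m_t$ be the midpoint of $[c_p(t),c_q(t)]$. Then
$h(m_t)=t+(h(p)+h(q))/2$. By \eqref{eq:lip} there is $b\geq d(p,q)$,
independent of $t$, such that $d(p,m_t)\geq|t|-b$. Both $c_p(t)$ and
$c_q(t)$ lie within $|t|+b$ of $p$. For $|t|\geq b$, \eqref{eq:cat} thus
gives
\[
 d(c_p(t),c_q(t))^2\leq4(|t|+b)^2-4(|t|-b)^2=16\,b\,|t| .
\]
The convex function $t\mapsto d(c_p(t),c_q(t))$ grows sublinearly in both
directions, so it is constant. Hence the lines $c_p$ are mutually
parallel, and (b) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}
\label{sec:proofA}

By Lemma~\ref{lem:chain}\,(2), $\Gamma$ acts minimally on a nonempty
invariant closed convex set $C\subset Y$. Write $C=H\times Z$ as in (c),
so that $\Gamma$ acts on each factor. The factors are isometric to closed
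convex subsets of $Y$, so they are proper or of finite telescopic
dimension. In particular the Hilbert space $H$ is some $\R^n$. It remains
to see that $Z$ is a point.

We check that the action on $Z$ fits the Setting of \S\ref{sec:escape}.
It is minimal, because an invariant closed convex set $Z'\subset Z$ gives
an invariant closed convex set $H\times Z'\subset C$. It has no fixed
point in $\partial Z$: if a ray $c$ in $Z$ were asymptotic to all its
translates, the same would hold for the ray $t\mapsto(0,c(t))$ in $C$.
The projection $C\to Z$ is equivariant and $1$-Lipschitz, so the second
moment on $Z$ is finite and the rate of escape on $Z$ is zero.

Proposition~\ref{prop:affine} now provides an affine horofunction $h$ on
$Z$ with $\sigma_h$ and $\sigma_{-h}$ constant. If $Z$ were not a point,
$h$ would be nonconstant by Lemma~\ref{lem:nonconstant}, and $Z$ would
split off a line by Lemma~\ref{lem:split}, contrary to (c). So the
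invariant convex set $C$ is isometric to $\R^n$. \qed

\section{Proof of Theorem \ref{thm:B}}
\label{sec:proofB}

Outside the proof of Proposition~\ref{prop:liouville}, we have used only
that $\mu$ has finite first moment. So the following statement implies
Theorem~\ref{thm:B}.

\begin{Proposition}
Proposition~\ref{prop:liouville} remains true if, in the Setting, $\mu$
is only assumed to be nondegenerate with finite first moment.
\end{Proposition}

\begin{proof}
Suppose that $u$ is not constant. As before, $u$ then has no minimizer,
while the minimizers $x_n$ of $nu+d(o,\cdot)^2$ satisfy
\eqref{eq:resolvent} and $u(x_n)\to\inf u$. Since $u$ attains its infimum
on each closed ball, $r_n=d(o,x_n)\to\infty$.

Write $a(\gamma)=d(o,\gamma o)$ and $b_n(\gamma)=d(x_n,\gamma x_n)$. The
triangle inequality, through $\gamma o$ or through $x_n$, gives
$d(o,\gamma x_n)\leq r_n+\min\{a,b_n\}$. So the left side of
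\eqref{eq:resolvent} is at least $\max\{b_n^2-a^2,0\}-2r_na$. Its right
side is integrable with nonpositive integral, whence
\[
 \int_\Gamma\max\{b_n^2-a^2,0\}\,d\mu\leq2r_n\int_\Gamma a\,d\mu .
\]
Thus $b_n(\gamma)/r_n\to0$ for every $\gamma\in\supp\mu$, and by the
triangle inequality for every $\gamma\in\Gamma$.

Pass to a subsequence with $h_{x_n}\to h\in K$. Then
$\bigl(d(x_n,p)^2-r_n^2\bigr)/(2r_n)\to h(p)$ for each $p\in Y$. Applying
\eqref{eq:quad} to $(x_n,\gamma^{-1}x_n,p,o)$ and to
$(\gamma^{-1}x_n,x_n,p,o)$, we get
\[
 \Bigl|\bigl(d(x_n,p)^2-r_n^2\bigr)
 -\bigl(d(x_n,\gamma p)^2-d(x_n,\gamma o)^2\bigr)\Bigr|
 \leq2\,b_n(\gamma)\,d(o,p).
\]
Divide by $2r_n$ and let $n\to\infty$. This gives
$h(\gamma p)=h(p)+h(\gamma o)$ for all $p$ and $\gamma$. In particular
$h(\gamma^{-1}o)=-h(\gamma o)$, and so
$h(\gamma p)+h(\gamma^{-1}p)=2h(p)$.

Since $\Gamma$ is countable, it carries a symmetric probability measure
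$\mu'$ with full support and finite second moment. The last identity
shows that $h$ satisfies \eqref{eq:super} for $\mu'$. By
Proposition~\ref{prop:liouville}, applied to $\mu'$, the function $h$ is
constant. By Lemma~\ref{lem:nonconstant} the space $Y$ is a point, which
contradicts the assumption that $u$ is not constant.
\end{proof}

\begin{Remark}
Izeki also proves Theorem~\ref{thm:A} for spaces whose balls have finite
geometric dimension, when the action is reductive in the sense of Jost.
This means that some nonempty invariant closed convex set $C$ is either a
flat, or has no unbounded subset on which every function
$p\mapsto d(p,\gamma p)$ is bounded. Our proofs cover this variant too.
In the second case we work in $C$, whose defining property passes to a
minimal subset and to its factor $Z$. The set $A$ of
Lemma~\ref{lem:chain} is then bounded, so Theorem~\ref{thm:CL}\,(1) is
needed only for bounded sets, and for these it holds in every complete
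$\CAT$ space \cite[Theorem 14]{Mo}. In Lemma~\ref{lem:nonconstant} we
take $R=1$ and use that $\rad S\leq\sqrt{k/(2k+2)}\,\diam S$ for all
$S\subset B(o,1)$ when $B(o,1)$ has geometric dimension at most $k$
\cite[Theorem 1.3]{CL}. The factor $H$ is finite-dimensional because its
balls are.
\end{Remark}

\end{document}
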